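\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Coalg}{\mathsf{Coalg}\,}
\newcommand{\Coalgfg}{\mathsf{Coalg}_{\mathsf{fg}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\epito}{\twoheadrightarrow}
\newcommand{\monoto}{\rightarrowtail}

\title{A Short Proof of the Universal Properties\\ of the Locally Finite Fixpoint}
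\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Milius, Pattinson and Wi{\ss}mann associate a \emph{locally finite fixpoint} to every finitary endofunctor on a locally finitely presentable category that preserves non-empty monomorphisms. They prove that it embeds into the final coalgebra, and that it is both the final locally finitely generated coalgebra and the initial fg-iterative algebra. We give a short proof of this theorem under the same hypotheses. We form the union of the finitely generated subcoalgebras of the final coalgebra and show that it admits primitive corecursion on finitely generated objects. The fixpoint property and fg-iterativity are two substitution instances of this principle. No closure property of locally finitely generated coalgebras is needed, and neither is a Lambek-style argument.
\end{abstract}

\section{Introduction}

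The final coalgebra $\nu H$ of an endofunctor $H$ contains the behaviours of all systems of type $H$. Often only the behaviours of finite systems matter: the regular languages among all languages, or the rational trees among all trees. Milius, Pattinson and Wi{\ss}mann~\cite{mpw16,mpw} take a finite system to be a coalgebra with a finitely generated (fg) carrier. The resulting domain of behaviours is the \emph{locally finite fixpoint} $\vartheta H$. Its instances include the context-free languages and Courcelle's algebraic trees.

Their main theorem concerns a finitary endofunctor $H$ on a locally finitely presentable category such that $H$ preserves non-empty monos. It states that there is a coalgebra $\ell\colon\vartheta H\to H(\vartheta H)$ with the following properties:
\begin{enumerate}
\item[(1)] it is a subcoalgebra of $\nu H$ (Theorem~\ref{thm:sub} below);
\item[(2)] it is the final locally finitely generated (lfg) coalgebra, and the colimit of all coalgebras with fg carrier (Theorem~\ref{thm:final});
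\item[(3)] $\ell$ is an isomorphism (Theorem~\ref{thm:fix});
\item[(4)] $(\vartheta H,\ell^{-1})$ is the initial fg-iterative algebra (Theorem~\ref{thm:initial}).
\end{enumerate}
The original proof establishes (2) first. Each of the other items then requires showing that a further coalgebra is lfg: a quotient of $\vartheta H$ for (1), the coalgebra $H(\vartheta H)$ for (3), and a coalgebra on $HX+\vartheta H$ for (4).

We avoid all three verifications. We start from the union $L$ of the fg subcoalgebras of $\nu H$, for which (1) and (2) are nearly immediate. The rest follows from one statement (Proposition~\ref{prop:corec}): for every fg object $X$ and every $e\colon X\to H(X+L)$, the equation
\[
  \ell\cdot s=H[s,\id_L]\cdot e
\]
has a unique solution $s\colon X\to L$. If $e$ factors through $HL$, this says that $\ell$ is invertible. If $e$ factors through $HX+L$, it says that $L$ is fg-iterative. The statement is easy to prove because a solution already exists in $\nu H$, and one only has to see that it lies in $L$.

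\paragraph{Related Work}
Urbat~\cite{urbat} obtains the two universal properties in a parametric framework that also covers the final coalgebra and the rational fixpoint of Ad\'amek, Milius and Velebil~\cite{amv06}. Urbat and Wi{\ss}mann~\cite{uw} prove a general fixpoint theorem for colimits of coalgebras, simplifying an argument of Wi{\ss}mann and Milius~\cite{wm}. Their tool is \emph{coproduct extension}, which adjoins new states to a coalgebra and already occurs in~\cite{amv06,mpw16,urbat}. The object $X+P$ in our proof of Proposition~\ref{prop:corec} comes from the same idea.

Several other ingredients are known. That $\vartheta H$ is the union of the fg subcoalgebras of $\nu H$ is a consequence of~\cite{mpw}; we turn it into the definition. Solving equations among all behaviours and then checking that the solution is finitary is the classical treatment of rational trees~\cite{ebt,courcelle}; see~\cite{amv03} for a coalgebraic account. Primitive corecursion for final coalgebras is standard~\cite{uv}, as is its use to define the inverse of the coalgebra structure. It is closely related to parametric corecursion~\cite{moss} and to the complete iterativity of $\nu H$~\cite{cia}. Our contribution is a direct proof of this principle for $L$, and the reduction of (3) and (4) to it.

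\paragraph{Outline of the paper}
Section~\ref{sec:prelim} lists the background results we use. Section~\ref{sec:lff} proves (1)--(3), and Section~\ref{sec:iter} proves (4). Section~\ref{sec:rel} compares the argument with earlier ones, and Section~\ref{sec:con} concludes.

\section{Preliminaries and Notation}
\label{sec:prelim}

We write $g\cdot f$ for composition, $\inl$ and $\inr$ for coproduct injections, and $[f,g]$ for copairing. A morphism $f$ \emph{factors through} $w$ if $f=w\cdot h$ for some $h$.

\subsection{Locally finitely presentable categories}

An epi $q$ is \emph{strong} if, whenever $v\cdot q=w\cdot u$ with $w$ monic, there is a \emph{diagonal} $d$ with $d\cdot q=u$ and $w\cdot d=v$. Strong epis are closed under composition and coproducts. We denote them by $\epito$, and monos by $\monoto$.

A functor is \emph{finitary} if it preserves directed colimits. An object $X$ of a category $\C$ is \emph{finitely presentable} (fp) if $\C(X,-)$ is finitary. It is \emph{finitely generated} (fg) if $\C(X,-)$ preserves the colimits of directed diagrams of monos. The category $\C$ is \emph{locally finitely presentable} (lfp) if it is cocomplete and has a set of fp objects from which every object is obtained as a directed colimit. Such a category has the following standard properties.

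\begin{enumerate}
\item[(F1)] Every object has only a set of subobjects. Every morphism is a strong epi followed by a mono, called its \emph{image} \cite[1.56, 1.61]{ar}.
\item[(F2)] The fg objects are precisely the strong quotients of fp objects. They are closed under strong quotients and finite coproducts \cite[1.3, 1.69]{ar}.
\item[(F3)] A cocone of monos on a directed diagram of monos induces a mono out of the colimit \cite[1.62]{ar}.
\item[(F4)] Morphisms out of an object $Z$ can be tested on the morphisms $g\colon S\to Z$ with $S$ fp. That is, $f=f'$ if $f\cdot g=f'\cdot g$ for all such $g$, and $f$ factors through a mono $w$ if all $f\cdot g$ do.
\end{enumerate}
For (F4), write $Z$ as a colimit of fp objects. The injections $g_i$ are jointly epic, and the factorizations of the $f\cdot g_i$ through $w$ form a cocone because $w$ is monic.

\subsection{Coalgebras}

A \emph{coalgebra} $(C,c)$ for $H\colon\C\to\C$ is a morphism $c\colon C\to HC$. A \emph{homomorphism} $h\colon(C,c)\to(D,d)$ satisfies $d\cdot h=Hh\cdot c$. It represents a \emph{subcoalgebra} if it is monic in $\C$. Colimits in the category $\Coalg H$ of coalgebras are formed in $\C$. The coalgebras with fg carrier form the full subcategory $\Coalgfg H$.

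Every finitary endofunctor on an lfp category has a final coalgebra $(\nu H,\tau)$; see \cite[Theorem~6.10]{amm}. We write $c^\ddagger\colon(C,c)\to(\nu H,\tau)$ for the unique homomorphism.

\subsection{Non-empty Monos}

An initial object is \emph{strict} if all morphisms into it are invertible. Following~\cite{mpw}, we call a mono \emph{non-empty} unless its domain is a strict initial object.

\section{The Locally Finite Fixpoint}
\label{sec:lff}

We work with the hypotheses and the definitions of~\cite{mpw}.

\begin{assumption}
In this section and the next, $\C$ is lfp, and $H\colon\C\to\C$ is a finitary functor that maps non-empty monos to monos.
\end{assumption}

\begin{definition}
A coalgebra $(C,c)$ is \emph{locally finitely generated} (lfg) if every morphism $S\to C$ with $S$ fg factors through a homomorphism $(X,x)\to(C,c)$ with $X$ fg.
\end{definition}

In particular, coalgebras with fg carrier are lfg. The next notion expresses that a family of behaviours is closed under successors. It does not ask for a coalgebra structure on the object indexing the family.

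\begin{definition}
A morphism $f\colon Z\to\nu H$ is \emph{closed} if $\tau\cdot f\cdot q$ factors through $Hf$ for some strong epi $q\colon Y\epito Z$.
\end{definition}

Every homomorphism into $\nu H$ is closed, with $q=\id$. The following lemma is the only place where preservation of monos is used.

\begin{lemma}\label{lem:sub}
Let $w\colon W\monoto\nu H$ be a mono.
\begin{enumerate}
\item[\upshape(a)] If $w$ is the image of a closed morphism, then it is a subcoalgebra for some structure $d\colon W\to HW$.
\item[\upshape(b)] Suppose that $w$ is a subcoalgebra with structure $d$, and that $c^\ddagger=w\cdot h$ for a coalgebra $(C,c)$. Then $h$ is the unique homomorphism $(C,c)\to(W,d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $W$ is a strict initial object, then (a) is trivial, and so is (b), because $C$ is then initial too. Otherwise $Hw$ is monic.

(a) Let $f=w\cdot r$ and $\tau\cdot f\cdot q=Hf\cdot k$, where $r$ and $q$ are strong epis. Take the diagonal of the following commutative square:
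\[
\begin{tikzcd}[column sep=large]
Y \arrow[two heads]{r}{r\cdot q} \arrow{d}[swap]{Hr\cdot k}
  & W \arrow{d}{\tau\cdot w} \arrow[dashed]{dl}[swap]{d}\\
HW \arrow[tail]{r}[swap]{Hw} & H(\nu H)
\end{tikzcd}
\]

(b) We have $Hw\cdot d\cdot h=\tau\cdot w\cdot h=Hw\cdot Hh\cdot c$, so $h$ is a homomorphism. Every homomorphism $h'\colon(C,c)\to(W,d)$ satisfies $w\cdot h'=c^\ddagger$ by finality, whence $h'=h$.
\end{proof}

Let $\D$ be the poset of those subobjects $m_P\colon P\monoto\nu H$ that are fg and carry a subcoalgebra $(P,p)$. By Lemma~\ref{lem:sub}(b), the inclusions between its members are homomorphisms, so $\D$ is a diagram in $\Coalg H$. By Lemma~\ref{lem:sub}(a) and (F2),
\begin{equation}\label{eq:image}
\text{the image of every closed morphism with fg domain belongs to $\D$.}
\end{equation}
Hence $\D$ is directed: an upper bound of $P_1,\dots,P_n$, where $n\geq0$, is the image of the homomorphism $P_1+\dots+P_n\to\nu H$.

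\begin{notation}
We write $(L,\ell)$ for the colimit of $\D$, with injections $\inj_P\colon(P,p)\to(L,\ell)$, and we put $m=\ell^\ddagger\colon L\to\nu H$.
\end{notation}

\begin{theorem}\label{thm:sub}
The homomorphism $m$ exhibits $(L,\ell)$ as a subcoalgebra of $\nu H$. Every closed morphism with fg domain factors through $m$.
\end{theorem}

\begin{proof}
By finality, $m\cdot\inj_P=m_P$ for all $P\in\D$. So the first claim follows from (F3), and the second from~\eqref{eq:image}.
\end{proof}

The next theorem shows that $L$ is the coalgebra $\vartheta H$ of~\cite{mpw}.

\begin{theorem}\label{thm:final}
The coalgebra $(L,\ell)$ is the final lfg coalgebra. It is also the colimit of the inclusion $\Coalgfg H\hookrightarrow\Coalg H$.
\end{theorem}

\begin{proof}
Since $\D$ is a directed diagram of monos, every morphism from an fg object to $L$ factors through some $\inj_P$. Thus $(L,\ell)$ is lfg.

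Let $(C,c)$ be lfg. Every $g\colon S\to C$ with $S$ fp factors through a homomorphism from some $(X,x)$ with $X$ fg. Then $c^\ddagger\cdot g$ factors through $x^\ddagger$, and hence through $m$ by Theorem~\ref{thm:sub}. By (F4), $c^\ddagger$ factors through $m$. Lemma~\ref{lem:sub}(b) now yields a unique homomorphism $c^\dagger\colon(C,c)\to(L,\ell)$.

By uniqueness, the homomorphisms $x^\dagger$ form a cocone on $\Coalgfg H$, and $p^\dagger=\inj_P$ for $P\in\D$. Given any cocone $(k_x)$, there is a unique homomorphism $u$ with $u\cdot\inj_P=k_p$ for all $P\in\D$. By~\eqref{eq:image} and Lemma~\ref{lem:sub}(b), every $(X,x)$ in $\Coalgfg H$ has a homomorphism $h$ into some $P\in\D$. Therefore $u\cdot x^\dagger=u\cdot\inj_P\cdot h=k_p\cdot h=k_x$.
\end{proof}

We come to the central step. For deterministic automata over a finite alphabet, it says that a finite automaton still accepts only regular languages if its transitions may lead to given regular languages as well as to states. The reason is that the finitely many given languages all lie in one finite subautomaton $P$ of $\nu H$.

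\begin{proposition}[Primitive corecursion]\label{prop:corec}
For every fg object $X$ and every $e\colon X\to H(X+L)$ there is a unique $s\colon X\to L$ such that
\begin{equation}\label{eq:corec}
  \ell\cdot s=H[s,\id_L]\cdot e.
\end{equation}
\end{proposition}

\begin{proof}
Equip $X+L$ with the coalgebra structure $c=[e,H\inr\cdot\ell]$. Then \eqref{eq:corec} says precisely that $[s,\id_L]$ is a homomorphism $(X+L,c)\to(L,\ell)$. Since $\inr$ is a homomorphism, we have $c^\ddagger=[f,m]$ for some $f\colon X\to\nu H$. It suffices to show that $f=m\cdot s$ for some $s$. For then $c^\ddagger=m\cdot[s,\id_L]$, and Lemma~\ref{lem:sub}(b) gives both existence and uniqueness.

By (F2), choose $q\colon Y\epito X$ with $Y$ fp. The functor $H(X+-)$ is a composite of finitary functors, so $H(X+L)$ is the directed colimit of the objects $H(X+P)$ with $P\in\D$. Hence there are $P\in\D$ and $e'$ making this square commute:
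\[
\begin{tikzcd}[column sep=28mm]
Y \arrow[two heads]{r}{q} \arrow[dashed]{d}[swap]{e'} & X \arrow{d}{e}\\
H(X+P) \arrow{r}[swap]{H(\id_X+\inj_P)} & H(X+L)
\end{tikzcd}
\]
Put $g=[f,m_P]=[f,m]\cdot(\id_X+\inj_P)\colon X+P\to\nu H$. As $[f,m]$ and $m_P$ are homomorphisms, we have
\begin{align*}
  \tau\cdot f\cdot q &= H[f,m]\cdot e\cdot q = Hg\cdot e',\\
  \tau\cdot m_P &= Hm_P\cdot p = Hg\cdot H\inr\cdot p.
\end{align*}
So $\tau\cdot g\cdot(q+\id_P)$ factors through $Hg$, and $g$ is closed. Its domain $X+P$ is fg. By Theorem~\ref{thm:sub}, $g$ factors through $m$, and therefore so does $f=g\cdot\inl$.
\end{proof}

\begin{theorem}\label{thm:fix}
The structure $\ell\colon L\to HL$ is an isomorphism.
\end{theorem}

\begin{proof}
Let $g\colon X\to HL$ with $X$ fp. For $e=H\inr\cdot g$, equation~\eqref{eq:corec} reads $\ell\cdot s=g$. So every such $g$ factors uniquely through $\ell$. By (F4), uniqueness implies that $\ell$ is monic, and existence then implies that $\id_{HL}$ factors through $\ell$. A monic split epi is invertible.
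\end{proof}

\section{Iterative Algebras}
\label{sec:iter}

By Theorem~\ref{thm:fix}, $L$ is also an $H$-algebra. We now derive its universal property as an algebra.

\begin{definition}
An algebra $\alpha\colon HA\to A$ is \emph{fg-iterative} if every $e\colon X\to HX+A$ with $X$ fg has a unique \emph{solution}, i.e.\ a unique $s\colon X\to A$ with
\[
  s=[\alpha\cdot Hs,\id_A]\cdot e.
\]
The morphisms between fg-iterative algebras are the algebra homomorphisms.
\end{definition}

\begin{theorem}\label{thm:initial}
The algebra $(L,\ell^{-1})$ is fg-iterative, and it is initial among such algebras.
\end{theorem}

\begin{proof}
Given $e\colon X\to HX+L$ with $X$ fg, put
\[
  \bar e=[H\inl,H\inr\cdot\ell]\cdot e\colon X\to H(X+L).
\]
Every $s\colon X\to L$ satisfies
\[
  H[s,\id_L]\cdot\bar e=[Hs,\ell]\cdot e=\ell\cdot[\ell^{-1}\cdot Hs,\id_L]\cdot e.
\]
So $s$ solves $e$ if and only if it satisfies \eqref{eq:corec} for $\bar e$. By Proposition~\ref{prop:corec}, there is exactly one such $s$.

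Now let $(A,\alpha)$ be fg-iterative. For $P\in\D$, let $u_P\colon P\to A$ be the solution of $\inl\cdot p$, that is, the unique morphism with $u_P=\alpha\cdot Hu_P\cdot p$. An inclusion $j\colon P\to Q$ in $\D$ is a homomorphism, so $u_Q\cdot j=\alpha\cdot H(u_Q\cdot j)\cdot p$, and hence $u_Q\cdot j=u_P$. Thus the $u_P$ form a cocone.

A morphism $u\colon L\to A$ is an algebra homomorphism if and only if $u=\alpha\cdot Hu\cdot\ell$. The $\inj_P$ are jointly epic homomorphisms, so this holds if and only if
\[
  u\cdot\inj_P=\alpha\cdot H(u\cdot\inj_P)\cdot p\qquad\text{for all $P\in\D$.}
\]
This in turn means that $u\cdot\inj_P=u_P$ for all $P$. Since $L$ is the colimit of $\D$, exactly one $u$ has this property.
\end{proof}

\begin{remark}
Initiality holds equally for the \emph{solution preserving} morphisms of~\cite{mpw}, i.e.\ those $u$ for which $u\cdot s$ solves $(\id_{HX}+u)\cdot e$ whenever $s$ solves $e$. The algebra homomorphism $u\colon L\to A$ is solution preserving, since $u\cdot s=[\alpha\cdot H(u\cdot s),u]\cdot e$. Conversely, $\inj_P$ solves $\inl\cdot p$ in $L$, so every solution preserving $u\colon L\to A$ satisfies $u\cdot\inj_P=u_P$.
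\end{remark}

\section{Relation to Earlier Proofs}
\label{sec:rel}

We have proved Theorems~3.8, 3.12 and 3.14, Proposition~4.5 and Corollary~4.9 of~\cite{mpw}, numbered as in the arXiv version. Two routine steps are shared with that paper. Lemma~\ref{lem:sub}(a) extends its Lemma~2.5 from homomorphisms to closed morphisms, and the cocone argument in Theorem~\ref{thm:initial} is that of its Theorem~4.8. The savings come from three changes.

\begin{enumerate}
\item[(i)] \emph{Working inside $\nu H$.} The original proof describes images of filtered colimits as directed unions, characterizes the lfg coalgebras as filtered colimits, and shows that they are closed under quotients \cite[2.2, 3.3--3.6, 3.11]{mpw}. These results are not needed here. Uniqueness of homomorphisms is inherited from $\nu H$, and existence amounts to factoring through $m$.

\item[(ii)] \emph{Using $X+L$ in place of $HL$ and $HX+L$.} The original proof has two separate approximation arguments \cite[3.13, 4.5]{mpw}. The first shows that $H$ maps lfg coalgebras to lfg coalgebras and is followed by Lambek's argument. The second has to approximate both summands of $HX+L$, since $HX$ need not be fg. Proposition~\ref{prop:corec} replaces both, and it approximates only $L$, by the diagram that defines $L$.

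\item[(iii)] \emph{Covering $X$ by an fp object.} Coproducts of monos need not be monic in an lfp category. So the objects $H(X+P)$ need not form a diagram of monos, and the definition of an fg object does not apply to them. In~\cite{mpw}, the corresponding difficulty for $HX+L$ is met by building a new diagram of images and identifying its colimit. We factor only $e\cdot q$, for which monos are irrelevant. The diagonal in Lemma~\ref{lem:sub}(a) then removes the cover $q$.
\end{enumerate}

With the more general treatments we compare only method and scope. Urbat's proof~\cite{urbat} also reaches the fixpoint property by applying $H$ to a locally finite coalgebra, as discussed in~\cite{wm}. To obtain the present case from it, one must in addition verify the axioms of his framework. The fixpoint theorem of~\cite{uw} addresses statements of the form (3), which here takes a few lines once the principle needed for (4) is available. On the other hand, both of these works cover the rational fixpoint. Our construction does not, since that fixpoint need not embed into $\nu H$.

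Apart from (F1)--(F4) and the formation of colimits of coalgebras, we use only the existence of $\nu H$. This is presupposed by item (1) and is quoted as background in~\cite{mpw} too. It holds for every finitary functor, whereas the theorem does not:

\begin{example}
On $\Set^{\mathbb N}\times\Set$, define a finitary functor by
\[
  H(A,B)=\big((A_{n+1})_{n\in\mathbb N},\,KA\big),
\]
where $KA=2$ if $A$ is the sequence $0$ of empty sets, and $KA=1$ otherwise. On morphisms, $K$ gives an identity or the map $2\to1$. Since $H$ preserves the terminal object, $\nu H$ is terminal.

A coalgebra on $(A,B)$ includes maps $A_n\to A_{n+1}$. If its carrier is fg, then $A_n$ is empty for almost all $n$, which forces $A=0$. So $\Coalgfg H$ is the category of finite sets over $2$, and its colimit is carried by $(0,2)$. This is not a subobject of $\nu H$. Hence the hypothesis on monos used in Lemma~\ref{lem:sub} cannot be omitted.
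\end{example}

\section{Conclusions and Future Work}
\label{sec:con}

The existence of the locally finite fixpoint, its embedding into the final coalgebra and its two universal properties all follow from one lemma on subobjects of $\nu H$ and one corecursion principle. The proof also shows that $H$ need only preserve those non-empty monos whose codomain is $\nu H$. We have not revisited the comparison with the rational fixpoint or the concrete instances in \cite[Sections~5 and~6]{mpw}.

The deductions of the fixpoint property and of iterativity from Proposition~\ref{prop:corec} make no use of the embedding into $\nu H$. It would be interesting to find an equally short direct proof of that proposition, with fp in place of fg objects, for the rational fixpoint.

\end{document}
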